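\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bups}{\boldsymbol{\upsilon}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
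\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Zp}{\bZ^d_{\mathrm{prim}}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uk}{\underline{k}}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Directions in affine lattices]{Sharp Diophantine conditions for the moments and the pair correlation of directions in affine lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on the shift $\bxi$ of an affine lattice in $\bR^d$ under which a given moment of the number of directions in a small random disc converges to the moment of the limit distribution. For shifts of Diophantine type $\kappa$ all moments of order less than $d+d/\kappa$ converge, and this exponent is optimal. In particular, for almost every shift convergence holds in the full range of orders less than $d+1$. For $d\geq3$, Kim and Marklof had obtained the range $d+1/\kappa$. In dimension two we show that the pair correlation is Poissonian if and only if the directions are pairwise distinct and the distance from $q\bxi$ to $\bZ^2$ is $\exp(-o(q^2/\varphi(q)))$. The proofs rest on upper and lower bounds for the escape of mass in terms of the lattice hyperplanes that pass close to the origin.
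\end{abstract}

\maketitle

\section{Introduction}

The directions in which an observer sees the points of a Euclidean lattice form one of the few deterministic sequences whose fine-scale statistics can be computed. A limit distribution exists for every position of the observer. Moments and correlation functions are more delicate, because they feel the rare directions in which very many points are seen, and their convergence depends on the arithmetic of that position. In this paper we determine the dependence exactly.

Fix $d\geq2$, $M_0\in\SL(d,\bR)$ and $\bxi\in\bR^d$, and put $\cL=\bZ^dM_0$ and $\cL_{\bxi}=(\bZ^d+\bxi)M_0$. List the non-zero points $\by_1,\by_2,\ldots$ of $\cL_{\bxi}$ by non-decreasing Euclidean length $\|\by_j\|$, and let $\bups_j=\by_j/\|\by_j\|\in\bS^{d-1}$. With $\mathbf d$ the geodesic distance and $\vol$ the standard volume on the sphere, the {\em pair correlation function} is
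$$
R_N^2(s)=\frac1N\#\Big\{(i,j):\ i,j\leq N,\ i\neq j,\ \Big(\frac{N}{\vol(\bS^{d-1})}\Big)^{\frac1{d-1}}\mathbf d(\bups_i,\bups_j)\leq s\Big\}.
$$
It is called {\em Poissonian} if, for each $s>0$, it tends as $N\to\infty$ to the volume of a ball of radius $s$ in $\bR^{d-1}$.

We write $|\cdot|$ for the supremum norm, $|\cdot|_\bZ$ for the corresponding distance to the nearest integer point, and $\Zp$ for the set of primitive integer vectors. The vector $\bxi$ is {\em of type $\kappa\geq d$} if $|\bm\cdot\bxi|_\bZ\gg|\bm|^{-\kappa}$ for all non-zero $\bm\in\bZ^d$. As in \cite{KM24}, let
$$
\zeta(\bxi,Q)=\min\big\{|\bm|:\ \bm\in\bZ^d\setminus\{0\},\ |\bm\cdot\bxi|_\bZ\leq1/Q\big\}.
$$

Marklof and Str\"ombergsson \cite{MS10} proved convergence in distribution of the local statistics of $(\bups_j)$ for all $d$ and $\bxi$. For $d=2$, Boca and Zaharescu \cite{BZ06} computed the pair correlation on average over $\bxi$, and El-Baz, Marklof and Vinogradov \cite{EMV15} showed that it is Poissonian whenever $\bxi$ is of finite type. Kim and Marklof \cite{KM24} proved that it is Poissonian for all $\bxi\notin\bQ^d$ if $d\geq3$, and under the hypothesis $\sum_l\zeta(\bxi,2^{l-1})^{-2}<\infty$ if $d=2$. They also showed that in the plane it diverges for a set of shifts of second Baire category. Our first result closes the gap between these two statements. Here $\varphi$ is Euler's function.

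\begin{thm}\label{thm:pair}
Let $d=2$ and $\bxi\in\bR^2$. The pair correlation of $(\bups_j)_{j=1}^\infty$ is Poissonian if and only if $\bm\cdot\bxi\notin\bZ$ for all primitive $\bm\in\bZ^2$ and
\begin{equation}\label{eq:paircond}
\lim_{q\to\infty}\frac{\varphi(q)}{q^2}\log\frac1{|q\bxi|_\bZ}=0 .
\end{equation}
\end{thm}

The first condition says that no line through the origin contains two points of $\cL_{\bxi}$, or equivalently that the $\bups_j$ are pairwise distinct. It forces $\bxi\notin\bQ^2$. The second involves only simultaneous approximation, whereas the earlier hypotheses concern linear forms. For example, the theorem applies to $\bxi=(\sqrt2,\xi_2)$ for {\em every} $\xi_2\notin\bQ(\sqrt2)$, however well approximable.

Theorem \ref{thm:pair} is a consequence of our main result, Theorem \ref{thm:main}, on the moments of the number of directions in a small disc with random centre. For irrational $\bxi$, the limit distribution has finite moments of all orders $\eta<d+1$. Convergence of these moments was known for $\eta<d$ and arbitrary $\bxi$. For $\bxi$ of type $\kappa$ it was known for $\eta<2+2/\kappa$ if $d=2$ \cite{EMV15}, and for $\eta<d+1/\kappa$ if $d\geq3$ \cite{KM24}. Thus for $d\geq3$ the range $d+1/d\leq\eta<d+1$ was not covered for any shift. We characterise, for every $d$ and $\eta$, the shifts for which convergence holds. For type $\kappa$ this yields the optimal range $\eta<d+d/\kappa$.

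We follow \cite{EMV15,KM24} in deducing convergence of moments from convergence in distribution and an estimate for the escape of mass. We also use the classical principle that a large lattice point count is caused by a rational subspace of small covolume \cite{S68,EMM98}. In \cite{KM24} the cusp is analysed by counting tuples of short dual vectors, and the nearly dependent tuples dominate the estimate. We count affine rational subspaces instead, and write each of them as an intersection of nearly orthogonal lattice hyperplanes. The resulting bound involves only a product measure, whose factor counts hyperplanes near the origin. In the other direction, we show that each such hyperplane makes its own contribution to the moment. This is a quantitative form, in all dimensions, of the observation in \cite{EMV15} that a lattice line through the origin destroys convergence.

Section \ref{sec:limit} contains the statements on moments. Section \ref{sec:lattices} collects the geometry of numbers that we need. The upper and lower bounds are proved in Sections \ref{sec:escape} and \ref{sec:lower}, and combined in Section \ref{sec:main}. Section \ref{sec:dioph} makes the Diophantine condition explicit, and Section \ref{sec:pair} proves Theorem \ref{thm:pair}. Appendix \ref{sec:counter} shows that the exponent $d+d/\kappa$ is optimal and computes the dimension of the exceptional set.

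\section{Limit distribution and higher moments}\label{sec:limit}

Fix $0\leq c<1$, and let $\cP_{c,T}$ be the set of non-zero $\by\in\cL_{\bxi}$ with $cT\leq\|\by\|\leq T$. For $\sigma>0$ let $\mathfrak D_{c,T}(\sigma,\bups)\subset\bS^{d-1}$ be the open disc with centre $\bups$ and volume $\sigma d(1-c^d)^{-1}T^{-d}$, and put
$$
\cN_{c,T}(\sigma,\bups)=\#\{\by\in\cP_{c,T}:\ \by/\|\by\|\in\mathfrak D_{c,T}(\sigma,\bups)\}.
$$
We fix $\usig=(\sigma_1,\ldots,\sigma_n)$, where without loss of generality $0<\sigma_1<\cdots<\sigma_n$. We abbreviate $\cN_j(\bups)=\cN_{c,T}(\sigma_j,\bups)$, so that $\cN_1\leq\cdots\leq\cN_n$. Throughout, $T\geq T_0$, where $T_0\geq2$ is so large that all the discs are smaller than a hemisphere. The next result is due to Marklof and Str\"ombergsson; it appears in this form as \cite[Theorem 2.1]{KM24}.

\begin{thm}[\cite{MS10}]\label{thm:dist}
For each $\bxi\in\bR^d$ there is a probability distribution $E_{c,\bxi}(\cdot,\usig)$ on $\bZ_{\geq0}^n$ such that
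$$
\lim_{T\to\infty}\lambda\{\bups:\ \cN_1(\bups)=k_1,\ldots,\cN_n(\bups)=k_n\}=E_{c,\bxi}(\uk,\usig)
$$
for all $\uk\in\bZ_{\geq0}^n$ and all absolutely continuous probability measures $\lambda$ on $\bS^{d-1}$.
\end{thm}

For $\bxi\notin\bQ^d$ and $n=1$, the first two moments of the limit are
\begin{equation}\label{eq:second}
\sum_kkE_{c,\bxi}(k,\sigma)=\sigma,\qquad\sum_kk^2E_{c,\bxi}(k,\sigma)=\sigma^2+\sigma ;
\end{equation}
see \cite[Section 3]{EMV15} and \cite[Sections 2 and 7.1]{KM24}.

For $\uz\in\bC^n$ consider the mixed moment
$$
\bM_\lambda(T,\uz)=\int_{\bS^{d-1}}\prod_{j=1}^n(\cN_j(\bups)+1)^{z_j}\,\lambda(d\bups).
$$
We define its {\em order} to be
$$
\eta(\uz)=\max_{1\leq j\leq n}\re(z_j+\cdots+z_n).
$$
This is at most the quantity $\sum_j\max\{\re z_j,0\}$ used in \cite{EMV15,KM24}, with equality if all $\re z_j\geq0$.

For $\eta\in\bR$, $r>0$ and $0<\delta<\frac12$ let
\begin{equation}\label{eq:S}
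S_\eta(r,\delta)=r^{d-\eta}\sum_{\substack{\bm\in\Zp\\|\bm\cdot\bxi|_\bZ\leq r\|\bm\|\leq\delta}}\|\bm\|^{-\eta}.
\end{equation}
We say that $\bxi$ is {\em $\eta$-tame} if
\begin{equation}\label{eq:tame}
\lim_{\delta\to0}\ \sup_{r>0}S_\eta(r,\delta)=0 .
\end{equation}
The sum \eqref{eq:S} increases with $\delta$ and is empty for $r>\delta$. Hence $\sup_{r>0}$ may be replaced by $\limsup_{r\to0}$ in \eqref{eq:tame}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\geq2$, $\bxi\in\bR^d$, $\uz\in\bC^n$ and $\eta=\eta(\uz)$. Let $\lambda$ be a probability measure on $\bS^{d-1}$ with bounded density.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\bxi$ is $\eta$-tame, then
\begin{equation}\label{eq:conv}
\lim_{T\to\infty}\bM_\lambda(T,\uz)=\sum_{\uk\in\bZ_{\geq0}^n}\prod_{j=1}^n(k_j+1)^{z_j}\,E_{c,\bxi}(\uk,\usig),
\end{equation}
and the series converges absolutely.
\item Suppose that $\uz$ is real and that the density of $\lambda$ has a positive lower bound. If the series in \eqref{eq:conv} is finite and \eqref{eq:conv} holds, then $\bxi$ is $\eta$-tame.
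\end{enumerate}
\end{thm}

In particular, for real $\uz$ and $\lambda$ as in (ii), convergence to a finite limit moment depends only on $\bxi$ and $\eta(\uz)$, and not on $M_0$, $c$ or $\usig$. To describe tameness in more familiar terms, put
$$
\beta(\delta)=\sup_{X\geq1}X^{-d}\,\#\{\bm\in\Zp:\ \|\bm\|\leq X,\ |\bm\cdot\bxi|_\bZ\leq\delta\},
$$
and let $\psi(q)=q^2/\varphi(q)$ if $d=2$ and $\psi(q)=q$ if $d\geq3$.

\begin{thm}\label{thm:explicit}
Let $d\geq2$ and $\bxi\in\bR^d$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The number
$$
\eta^*(\bxi)=d+\liminf_{\delta\to0}\frac{\log\beta(\delta)}{\log\delta}
$$
lies in $[d,d+1]$. The vector $\bxi$ is $\eta$-tame for $\eta<\eta^*(\bxi)$. It is not $\eta$-tame for $\eta>\eta^*(\bxi)$, nor for $\eta=d+1$.
\item $\bxi$ is $d$-tame if and only if
\begin{enumerate}[label={\rm(D\arabic*)}]
\item $\bm\cdot\bxi\notin\bZ$ for all $\bm\in\Zp$, and
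\item $\log(1/|q\bxi|_\bZ)=o(\psi(q))$ as $q\to\infty$.
\end{enumerate}
\item Let $d<\eta<d+1$, and consider the condition
\begin{equation}\label{eq:linear}
\|\bm\|^{\frac d{\eta-d}}\,|\bm\cdot\bxi|_\bZ\to\infty\qquad(\|\bm\|\to\infty).
\end{equation}
If \eqref{eq:linear} holds along $\bZ^d$, then $\bxi$ is $\eta$-tame. If $\bxi$ is $\eta$-tame, then \eqref{eq:linear} holds along $\Zp$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:type}
Let $\lambda$ have bounded density and $\eta=\eta(\uz)$. Then \eqref{eq:conv} holds in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\sum_{l\geq1}2^{(\eta-d)l}\zeta(\bxi,2^{l-1})^{-d}<\infty$;
\item $\bxi$ is of type $\kappa$ and $\eta<d+d/\kappa$;
\item $\eta<d+1$ and $\bxi$ is of type $\kappa$ for all $\kappa>d$.
\end{enumerate}
\end{cor}

Case (c) includes Lebesgue almost every $\bxi$. By Schmidt's theorem \cite{S70}, it also includes every $\bxi$ with algebraic coordinates such that $1,\xi_1,\ldots,\xi_d$ are linearly independent over $\bQ$. For $d=2$, case (a) is the result of \cite{KM24}. For $d\geq3$ and $\eta\geq d$, that paper requires the convergence of $\sum_ll^{d-1}2^{(\eta-d)l}\zeta(\bxi,2^{l-1})^{-1}$, which by Dirichlet's theorem is possible only if $\eta<d+1/d$. The exponent in (b) is optimal by Theorem \ref{thm:dim}.

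The method also gives tail bounds that are uniform in $T$ and reach the endpoint $d+1$.

\begin{thm}\label{thm:tail}
Let $d\leq\eta\leq d+1$ and $\sigma>0$. The bound
\begin{equation}\label{eq:tail}
\sup_{T\geq T_0}\vol\{\bups:\ \cN_{c,T}(\sigma,\bups)\geq R\}\ll R^{-\eta}\qquad(R\geq1)
\end{equation}
holds if and only if $\beta(\delta)\ll\delta^{\eta-d}$ as $\delta\to0$. In particular it holds with $\eta=d$ for every $\bxi$, and with $\eta=d+d/\kappa$ if $\bxi$ is of type $\kappa$.
\end{thm}

Below, implied constants may depend on $d,M_0,\bxi,c,\usig,\lambda,\uz$ and $\eta$, but on no other parameter.

\section{Affine lattices and rational subspaces}\label{sec:lattices}

Let $\Lambda$ be a lattice in a Euclidean space of dimension $k$, with covolume $\det\Lambda$, dual lattice $\Lambda^*$ and successive minima $\ell_1\leq\cdots\leq\ell_k$. We use the following standard facts, in which the constants depend only on $k$.
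\begin{enumerate}[label=(G\arabic*)]
\item $\ell_1\cdots\ell_k\asymp\det\Lambda$, and $\Lambda$ has a basis $\ba_1,\ldots,\ba_k$ of non-decreasing lengths with $\|\ba_i\|\asymp\ell_i$.
\item $\ell_i(\Lambda)\,\ell_{k+1-i}(\Lambda^*)\asymp1$.
\item A ball of radius $X$ contains $\ll\prod_i\max\{1,X/\ell_i\}$ points of any translate of $\Lambda$. If $X\geq2k\ell_k$, it contains $\asymp X^k/\det\Lambda$ such points, and they affinely span the space.
\end{enumerate}
For (G1) and (G2) see \cite[Chapters V and VIII]{C59}. The upper bound in (G3) follows from (G1) by Cramer's rule. The rest holds because the covering radius is at most $k\ell_k/2$.

For $\bm\in\bZ^d$ write $\bm^*=\bm\,{}^{\mathrm t}M_0^{-1}\in\cL^*$. Then $\|\bm^*\|\asymp\|\bm\|$, and for primitive $\bm$ we have $\bm^*\cdot\cL_{\bxi}=\bm\cdot\bxi+\bZ$. For $r>0$ let
$$
\cH_r=\{(\bm,b):\ \bm\in\Zp,\ b\in\bm\cdot\bxi+\bZ,\ |b|\leq r\|\bm\|\}.
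$$
A pair $(\bm,b)\in\cH_r$ represents the hyperplane $\{\bx:\bm^*\cdot\bx=b\}$, which is spanned by points of $\cL_{\bxi}$ and passes within $O(r)$ of the origin. Let $\nu_r$ be the measure on $(0,\infty)$ that places mass $r^d$ at the point $r\|\bm\|$ for each $(\bm,b)\in\cH_r$. For $\delta<\frac12$ we then have
\begin{equation}\label{eq:Snu}
S_\eta(r,\delta)=\int_{(0,\delta]}t^{-\eta}\,d\nu_r(t).
\end{equation}

\begin{lem}\label{lem:nu}
We have $\nu_r((0,x])\ll x^d(1+x)$ for all $r,x>0$. Moreover, for $0<\delta<\frac14$,
\begin{equation}\label{eq:nubeta}
\sup_{r>0}\nu_r((0,\delta])\leq\delta^d\beta(\delta)\leq\sup_{r>0}\nu_r((0,2\delta]).
\end{equation}
\end{lem}

\begin{proof}
There are $\ll(x/r)^d$ non-zero $\bm$ with $r\|\bm\|\leq x$, and at most $2x+1$ values of $b$ for each. This gives the first claim. The left inequality in \eqref{eq:nubeta} follows by taking $X=\delta/r$ in the definition of $\beta$.

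Let $A$ be the right-hand side of \eqref{eq:nubeta}. If $X/2<\|\bm\|\leq X$ and $|\bm\cdot\bxi|_\bZ\leq\delta$, then $|\bm\cdot\bxi|_\bZ\leq r\|\bm\|\leq2\delta$ for $r=2\delta/X$. So there are at most $(X/2\delta)^dA$ such primitive $\bm$. Now sum over $X,X/2,X/4,\ldots$.
\end{proof}

\begin{lem}\label{lem:beta}
For $0<\delta<\frac14$ we have
\begin{equation}\label{eq:betabounds}
\delta\ll\beta(\delta)\ll\zeta(\bxi,1/(2\delta))^{-d}\leq1 .
\end{equation}
If $\sum_{l\geq1}2^{(\eta-d)l}\beta(2^{-l})<\infty$, then $\bxi$ is $\eta$-tame. If $\bxi$ is $\eta$-tame and $\eta\geq0$, then $\beta(\delta)=o(\delta^{\eta-d})$ as $\delta\to0$. In particular, no $\bxi$ is $\eta$-tame for $\eta\geq d+1$.
\end{lem}

\begin{proof}
For the upper bound we use a spacing argument, as in \cite{EMV15,KM24}. The integer vectors with $|\bm\cdot\bxi|_\bZ\leq\delta$, including $0$, have mutual distances at least $\zeta=\zeta(\bxi,1/(2\delta))$. Hence $\ll(X/\zeta)^d$ of the non-zero ones have length at most $X$.

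If $\bxi\in\bQ^d$, there is a primitive $\bm$ with $\bm\cdot\bxi=0$, and so $\beta(\delta)\gg1$. Otherwise Weyl's criterion shows that, for each $k\in\bN$, the numbers $k\bm\cdot\bxi$ with $\|\bm\|\leq X$ equidistribute modulo one as $X\to\infty$. By M\"obius inversion and dominated convergence, the primitive $\bm$ with $|\bm\cdot\bxi|_\bZ\leq\delta$ have density $2\delta\sum_k\mu(k)k^{-d}$ in $\bZ^d$. This proves the lower bound.

By \eqref{eq:Snu} and \eqref{eq:nubeta} we have $S_\eta(r,2^{-L})\ll\sum_{l\geq L}2^{(\eta-d)l}\beta(2^{-l})$ for $L\geq3$, and $\delta^d\beta(\delta)\leq(2\delta)^\eta\sup_rS_\eta(r,2\delta)$ for $\eta\geq0$. The remaining claims follow.
\end{proof}

From now on put
$$
\rho=T^{-\frac1{d-1}},\qquad\text{so that}\quad T\rho^d=\rho .
$$
The disc $\mathfrak D_{c,T}(\sigma_j,\bups)$ has angular radius $\theta_j\sim\vartheta_j\rho^d$ as $T\to\infty$, with constants $0<\vartheta_1<\cdots<\vartheta_n$. Hence there is a constant $C_0\geq1$ such that all points counted by $\cN_n(\bups)$ lie in the tube
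$$
\mathfrak Z(\bups)=\{t\bups+\bz:\ 0\leq t\leq T,\ \bz\perp\bups,\ \|\bz\|\leq C_0\rho\}.
$$
Let $g_{\bups}$ be the symmetric matrix that multiplies $\bups$ by $T^{-1}$ and $\bups^\perp$ by $\rho^{-1}$. It has determinant one and maps $\mathfrak Z(\bups)$ into a fixed ball.

If $W\subset\bR^d$ is a subspace spanned by vectors of $\cL^*$, we write $H(W)=\det(\cL^*\cap W)$; note that $H(W)\gg1$. The orthogonal projection of $\by$ to $W$ is denoted by $\by_W$.

\begin{lem}\label{lem:subspace}
There is a constant $R_0\geq1$ with the following property. Suppose that $\cN_n(\bups)\geq R\geq R_0$. Then there exist $s\in\{1,\ldots,d-1\}$, an $s$-dimensional subspace $W$ spanned by vectors of $\cL^*$ of length at most $\rho^{-1}$, a point $\bx=\by_W$ with $\by\in\cL_{\bxi}$, and powers of two $1\leq w\leq u$, such that
\begin{equation}\label{eq:Wx}
H(W)\ll(R\rho^su)^{-1},\qquad\|\bx\|\leq2C_0\rho w,
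\end{equation}
and
\begin{equation}\label{eq:ups}
\|\bups_W\|\leq\min\{\tfrac12,\rho^du\},\qquad\dist(\bups_W,\bR\bx)\leq\rho^du/w.
\end{equation}
For given $W,\bx,w,u$, the set of $\bups\in\bS^{d-1}$ satisfying \eqref{eq:ups} has volume $\ll\rho^{ds}u^sw^{1-s}$.
\end{lem}

\begin{proof}
The lattice $\cL g_{\bups}$ is unimodular, with dual $\cL^*g_{\bups}^{-1}$. Let $\ell_i^*$ be the successive minima of the dual, and let $s$ be the number of $i$ with $\ell_i^*<1$. By (G3), (G2) and (G1),
$$
R\leq\cN_n(\bups)\ll\prod_{i=1}^d\max\{1,\ell_i^*\}\asymp(\ell_1^*\cdots\ell_s^*)^{-1}.
$$
The right-hand side is $O(1)$ if $s=0$ or $s=d$, so these cases do not occur when $R_0$ is large.

Let $W$ be the span of vectors of $\cL^*$ whose images under $g_{\bups}^{-1}$ realise the first $s$ minima. Since
\begin{equation}\label{eq:form}
\|\ba g_{\bups}^{-1}\|^2=\rho^2\|\ba\|^2+(T^2-\rho^2)(\ba\cdot\bups)^2,
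\end{equation}
these vectors have length at most $\rho^{-1}$. Let $u\geq1$ be the least power of two with $\|\bups_W\|\leq\rho^du$. Taking the determinant of the form \eqref{eq:form} on $W$ and using Hadamard's inequality, we get
$$
H(W)\rho^su\asymp H(W)\rho^s\sqrt{1+(\rho^{-2d}-1)\|\bups_W\|^2}\leq\ell_1^*\cdots\ell_s^*\ll R^{-1}.
$$
This is the first bound in \eqref{eq:Wx}. It implies $\rho^du\ll R^{-1}$, so $\|\bups_W\|\leq\frac12$ when $R_0$ is large.

Choose a point $\by=t\bups+\bz\in\cL_{\bxi}\cap\mathfrak Z(\bups)$, and put $\bx=\by_W=t\bups_W+\bz_W$. Let $w\geq1$ be the least power of two with $\|\bx\|\leq2C_0\rho w$. As $\|\bx\|\leq\rho u+C_0\rho$, we have $w\leq u$. The second bound in \eqref{eq:ups} is trivial if $w=1$. If $w\geq2$, then $\|\bx-t\bups_W\|\leq C_0\rho<\|\bx\|/w$. So the sine of the angle between $\bx$ and $\bups_W$ is at most $1/w$, and the bound follows.

Finally, \eqref{eq:ups} confines $\bups_W$ to a subset of $W$ of $s$-dimensional volume $\ll\rho^du\,(\rho^du/w)^{s-1}$. The projection of the spherical measure to $W$ has bounded density on the ball of radius $\frac12$, which gives the last claim.
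\end{proof}

\section{Escape of mass}\label{sec:escape}

For $\underline t\in(0,\infty)^s$ write $\Pi(\underline t)=t_1\cdots t_s$. Sums over $w$ and $u$ run over $\{1,2,4,\ldots\}$. The following estimate is the key step. It holds for all $\bxi$.

\begin{prop}\label{prop:key}
There are constants $C,C_1\geq1$ such that, for all $T\geq T_0$ and $R\geq R_0$,
$$
\vol\{\cN_n\geq R\}\ll\sum_{s=1}^{d-1}\sum_ww^{1-ds}\int_{\cE_s(w,R)}\Big(\frac{w^{s-1}}{R\,\Pi(\underline t)}\Big)^s\,\frac{\min_it_i}{\max_it_i}\;d\nu_{C_1\rho w}^{\otimes s}(\underline t),
$$
where $\cE_s(w,R)=\{\underline t\in(0,Cw]^s:\ \Pi(\underline t)\leq Cw^{s-1}/R\}$.
\end{prop}

\begin{proof}
Fix $s,w,u$ and put $r=C_1\rho w$. We count the pairs $(W,\bx)$ that can occur in Lemma \ref{lem:subspace} with these parameters.

Given such a pair, choose a basis $\ba_1,\ldots,\ba_s$ of $\cL^*\cap W$ as in (G1). Then $\|\ba_i\|\ll\rho^{-1}$ and $\prod_i\|\ba_i\|\asymp H(W)$. If $s\geq2$, we may replace $\ba_s$ by $\ba_s+k\ba_1$ for any integer $0\leq k\leq\|\ba_s\|/\|\ba_1\|$. This changes its length only by a bounded factor: use the triangle inequality for the upper bound and Hadamard's inequality for the lower bound. For every $s\geq 1$ we thus have at least $\|\ba_s\|/\|\ba_1\|$ bases of $\cL^*\cap W$ whose vectors have lengths comparable to $\|\ba_1\|,\ldots,\|\ba_s\|$.

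Write any one of these bases as $\bm_1^*,\ldots,\bm_s^*$. Each $\bm_i$ is primitive in $\bZ^d$, because it belongs to a basis of a primitive sublattice. Put
$$
b_i=\bm_i^*\cdot\bx=\bm_i^*\cdot\by\in\bm_i\cdot\bxi+\bZ .
$$
By \eqref{eq:Wx} we have $(\bm_i,b_i)\in\cH_r$ if $C_1$ is large enough. For a suitable constant $C$, the numbers $t_i=r\|\bm_i\|$ satisfy
\begin{equation}\label{eq:region}
t_i\leq Cw,\qquad\Pi(\underline t)\leq\frac{Cw^s}{Ru},
\end{equation}
and $\min_it_i/\max_it_i\gg\|\ba_1\|/\|\ba_s\|$. The sum of this last ratio over all the bases attached to $(W,\bx)$ is therefore $\gg1$. The tuple $((\bm_i,b_i))_{i\leq s}\in\cH_r^s$ determines both $W$ and $\bx$. Hence the number of pairs is
$$
\ll r^{-ds}\int\frac{\min_it_i}{\max_it_i}\,d\nu_r^{\otimes s}(\underline t),
$$
where the integral is over the region \eqref{eq:region}.

By Lemma \ref{lem:subspace}, each pair accounts for a set of $\bups$ of volume $\ll\rho^{ds}u^sw^{1-s}\asymp r^{ds}u^sw^{1-s-ds}$. It remains to sum over $u\geq w$. For fixed $\underline t$, the conditions \eqref{eq:region} can hold for such $u$ only if $\underline t\in\cE_s(w,R)$. The sum of $u^s$ over the admissible $u$ is then $\ll w^s\big(w^{s-1}/(R\,\Pi(\underline t))\big)^s$. This proves the proposition.
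\end{proof}

\begin{prop}\label{prop:strong}
Let $d\leq\eta<d+1$, and let $\bxi$ be $\eta$-tame. Then
$$
\lim_{R\to\infty}\ \sup_{T\geq T_0}\int_{\cN_n\geq R}\cN_n(\bups)^\eta\,d\bups=0 .
$$
\end{prop}

\begin{proof}
Put $F(x)=\sup_{r>0}\int_{(0,x]}t^{-\eta}\,d\nu_r(t)$. Tameness means that $F(x)\to0$ as $x\to0$. Together with the first bound of Lemma \ref{lem:nu} and $\eta<d+1$, it gives
\begin{equation}\label{eq:F}
F(x)\ll(1+x)^{d+1-\eta}\qquad(x>0).
\end{equation}

The integral in question is $\ll\sum_{R'}(R')^\eta\vol\{\cN_n\geq R'\}$, where $R'$ runs over $R,2R,4R,\ldots$. We insert Proposition \ref{prop:key} and bound $\min_it_i/\max_it_i$ by one. For fixed $\underline t$, only those $R'\leq Cw^{s-1}/\Pi(\underline t)$ contribute. Since $\eta>s$, summing over them gives
$$
\int_{\cN_n\geq R}\cN_n^\eta\,d\bups\ll\sum_{s=1}^{d-1}\sum_ww^{1-ds+(s-1)\eta}\int_{\cE_s(w,R)}\Pi(\underline t)^{-\eta}\,d\nu_{C_1\rho w}^{\otimes s}(\underline t).
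$$
On $\cE_s(w,R)$ the smallest coordinate is at most $(Cw^{s-1}/R)^{1/s}$, and the others are at most $Cw$. So the last integral is at most $sF(Cw)^{s-1}F\big((Cw^{s-1}/R)^{1/s}\big)$. By \eqref{eq:F} and the identity $1-ds+(s-1)(d+1)=s-d$, we obtain
\begin{equation}\label{eq:final}
\int_{\cN_n\geq R}\cN_n^\eta\,d\bups\ll\sum_{s=1}^{d-1}\sum_ww^{s-d}\,F\big((Cw^{s-1}/R)^{1/s}\big).
\end{equation}
The right-hand side does not depend on $T$, and each term tends to zero as $R\to\infty$. By \eqref{eq:F} and $\eta\geq d$, each term is also $\ll w^{s-d+1-1/s}\leq w^{-1/s}$, uniformly in $R$. This is summable over powers of two, so the claim follows by dominated convergence.
\end{proof}

\begin{prop}\label{prop:weak}
Let $d\leq\eta\leq d+1$, and suppose that $\beta(\delta)\ll\delta^{\eta-d}$ as $\delta\to0$. Then $\vol\{\cN_n\geq R\}\ll R^{-\eta}$ for all $T\geq T_0$ and $R\geq1$.
\end{prop}

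\begin{proof}
We may assume that $R\geq R_0$. Lemma \ref{lem:nu} gives
$$
\nu_r((0,x])\ll x^\eta\max\{1,x\}^{d+1-\eta}\qquad(r,x>0).
$$
On $\cE_s(w,R)$ we have $\prod_i\max\{1,t_i\}\ll w^{s-1}$. Indeed, this follows from $t_i\leq Cw$ if some coordinate is at most one, and from the bound on $\Pi(\underline t)$ otherwise.

Cover $\cE_s(w,R)$ by boxes $\prod_i(2^{k_i-1},2^{k_i}]$ with $k_i\in\bZ$, and put $k=\sum_ik_i$. A box that meets $\cE_s(w,R)$ has $2^k\ll w^{s-1}/R$, and its measure is $\ll2^{k\eta}w^{(s-1)(d+1-\eta)}$. For given $k$ there are $\ll(h+1)^s$ tuples with $\max_ik_i-\min_ik_i=h$, so the sum of $2^{\min_ik_i-\max_ik_i}$ over all tuples is $O(1)$. The integral in Proposition \ref{prop:key} is therefore
$$
\ll w^{(s-1)(d+1-\eta)}\Big(\frac{w^{s-1}}R\Big)^s\sum_{2^k\ll w^{s-1}/R}2^{k(\eta-s)}\ll w^{(s-1)(d+1)}R^{-\eta}.
$$
Hence $\vol\{\cN_n\geq R\}\ll R^{-\eta}\sum_{s=1}^{d-1}\sum_ww^{s-d}\ll R^{-\eta}$.
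\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that each pair $\pm\bm$ in \eqref{eq:S} produces its own set of directions on which the count is large.

\begin{prop}\label{prop:lower}
Fix $1\leq j\leq n$. There are constants $c_1>0$, $\delta_0\in(0,\frac14)$ and $T_1\geq T_0$ such that the following holds for $T\geq T_1$ and $r=c_1\rho$. For each $\bm\in\Zp$ with $|\bm\cdot\bxi|_\bZ\leq r\|\bm\|\leq\delta_0$ there is a set $\Omega_\bm=\Omega_{-\bm}\subset\bS^{d-1}$ of volume $\gg r^d$ on which
$$
\cN_i=0\quad(i<j),\qquad\cN_i\asymp(r\|\bm\|)^{-1}\quad(i\geq j).
$$
The sets $\Omega_\bm$ and $\Omega_{\bm'}$ are disjoint unless $\bm'=\pm\bm$.
\end{prop}

\begin{proof}
Put $\vartheta_0=0$. Fix $\vartheta_{j-1}<\alpha_1<\alpha_2<\vartheta_j$, and fix $0<c_2<(1-c)/8$ with $\alpha_2+9c_2<\vartheta_j$. Choose $c_1$ so that $c_1\|\bm\|\leq c_2\|\bm^*\|$ for all $\bm$. The constant $\delta_0$ is chosen last, and no implied constant depends on it.

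After changing the sign of $\bm$ if necessary, there is $b\in\bm\cdot\bxi+\bZ$ with $0\leq b\leq r\|\bm\|$. Put $H=\|\bm^*\|$, $\be=\bm^*/H$ and $h=b/H$. Then $0\leq h\leq c_2\rho$ and $\rho H\ll\delta_0$. The affine lattice $\cL_{\bxi}$ lies on the hyperplanes $\by\cdot\be=h+k/H$, $k\in\bZ$. Let $P$ be the one with $k=0$. Then $\cL_{\bxi}\cap P$ is a translate of the lattice $\cL\cap\be^\perp$, which has covolume $H$.

Consider the directions
\begin{equation}\label{eq:dir}
\bups=\cos\phi\;\bups_0-\sin\phi\;\be,\qquad\bups_0\in\bS^{d-1}\cap\be^\perp,\quad\alpha_1\rho^d\leq\phi\leq\alpha_2\rho^d .
\end{equation}
A point $\by$ counted by $\cN_n(\bups)$ makes an angle $O(\rho^d)$ with $\bups_0$, so it lies within $O(\rho)$ of the segment $[0,T]\bups_0$. In particular $|\by\cdot\be|\ll\rho$. As $1/H\gg\rho/\delta_0$, this forces $\by\in P$ when $\delta_0$ is small. Since $h\geq0$, the angle between $\by$ and $\bups$ is then at least $\phi$. Hence $\cN_i(\bups)=0$ for $i<j$, provided $T_1$ is large.

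Conversely, suppose that $\by=h\be+t\bups_0+\bz\in\cL_{\bxi}$, where $\bz\perp\be,\bups_0$ and
$$
\Big\|\Big(\frac tT-\frac{1+c}2\Big)\bups_0+\frac{\bz}{\rho}\Big\|\leq c_2 .
$$
Then $cT<\|\by\|<T$ and $t\geq T/4$. The angle between $\by$ and $\bups_0$ is at most $2c_2\rho/t\leq8c_2\rho^d$. So the angle between $\by$ and $\bups$ is at most $(\alpha_2+8c_2)\rho^d<\theta_j$ for large $T_1$, and $\by$ is counted by $\cN_j(\bups)$.

Let $\Lambda=(\cL\cap\be^\perp)g_{\bups_0}$. This is a lattice in $\be^\perp$ of covolume $HT^{-1}\rho^{2-d}=\rho H$. We have shown that, for $i\geq j$, the number $\cN_i(\bups)$ lies between the numbers of points of a translate of $\Lambda$ in a ball of radius $c_2$ and in a ball of radius $O(1)$.

Call $\bups_0$ {\em good} if $\ell_{d-1}(\Lambda)\leq c_2/(2d)$, and let $\Omega_\bm$ be the set of directions \eqref{eq:dir} with good $\bups_0$. For $\bups\in\Omega_\bm$, (G3) shows that $\cN_i(\bups)\asymp(\rho H)^{-1}$ for $i\geq j$. It also shows that the points counted by $\cN_n(\bups)$ affinely span $P$. Thus $\bups$ determines $P$, and hence $\pm\bm$. This proves the disjointness.

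To obtain $\vol(\Omega_\bm)\gg\rho^d$, it suffices to show that at least half of all $\bups_0$ are good. The dual of $\cL\cap\be^\perp$ inside $\be^\perp$ is the orthogonal projection $\cL'$ of $\cL^*$ to $\be^\perp$. By (G2) there is a constant $K\geq1$ such that, if $\bups_0$ is not good, some non-zero $\ba\in\cL'$ satisfies
\begin{equation}\label{eq:bad}
\|\ba\|\leq K/\rho,\qquad|\ba\cdot\bups_0|\leq K/T .
\end{equation}
The lattice $\cL'$ has covolume $1/H$. It is generated by the projections of a fixed basis of $\cL^*$, so $\ell_{d-1}(\cL')\ll1$. By (G1) and (G3), its non-zero vectors have length $\gg1/H$, and for $X\geq1$ it has $\ll HX^{d-1}$ vectors of length at most $X$.

If $d=2$, then $|\ba\cdot\bups_0|=\|\ba\|\gg\rho/\delta_0$ and $K/T=K\rho$. So \eqref{eq:bad} is impossible for small $\delta_0$. If $d\geq3$, the proportion of $\bups_0$ that satisfy \eqref{eq:bad} for a given $\ba$ is $\ll K/(T\|\ba\|)$. We sum separately over $\|\ba\|<1$ and over dyadic ranges of $1\leq\|\ba\|\leq K/\rho$, and use $T^{-1}=\rho^{d-1}\leq\rho^2$. The proportion of $\bups_0$ that are not good is thus
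$$
\ll\frac KT\Big(H^2+H\Big(\frac K\rho\Big)^{d-2}\Big)\leq K(\rho H)^2+K^{d-1}\rho H\ll\delta_0 .
$$
This is at most $\frac12$ for small $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Sufficiency is Proposition \ref{prop:weak}, and the two special cases follow from \eqref{eq:betabounds}. For necessity, apply Proposition \ref{prop:lower} with $n=j=1$. It gives constants $c_3,r_0>0$ such that
$$
\nu_r((0,\delta])\ll\vol\{\cN_1\geq c_3/\delta\}\qquad(\delta\leq\delta_0,\ r=c_1\rho\leq r_0).
$$
The left-hand side vanishes if $r>\delta$. Hence \eqref{eq:tail} implies $\sup_r\nu_r((0,\delta])\ll\delta^\eta$ for small $\delta$, and \eqref{eq:nubeta} completes the proof.
\end{proof}

\section{The main lemma}\label{sec:main}

Let $\bM_\lambda^{(K)}(T,\uz)$ be the integral defining $\bM_\lambda(T,\uz)$, restricted to the set $\{\cN_n\leq K\}$.

\begin{lem}\label{lem:main}
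Let $\eta=\eta(\uz)$, and let $\lambda$ have bounded density. If $\bxi$ is $\eta$-tame, then
\begin{equation}\label{eq:mainlem}
\lim_{K\to\infty}\limsup_{T\to\infty}\big|\bM_\lambda(T,\uz)-\bM_\lambda^{(K)}(T,\uz)\big|=0 .
\end{equation}
If $\uz$ is real and the density of $\lambda$ has a positive lower bound, then \eqref{eq:mainlem} implies that $\bxi$ is $\eta$-tame.
\end{lem}

\begin{proof}
Put $\cN_0=0$. Since $\cN_{j-1}\leq\cN_j$, we have
$$
\Big|\prod_{j=1}^n(\cN_j+1)^{z_j}\Big|=\prod_{j=1}^n\Big(\frac{\cN_j+1}{\cN_{j-1}+1}\Big)^{\re(z_j+\cdots+z_n)}\leq(\cN_n+1)^\eta .
$$
Suppose that $\bxi$ is $\eta$-tame. Then $\eta<d+1$ by Lemma \ref{lem:beta}. If $\eta\geq d$, then \eqref{eq:mainlem} follows from Proposition \ref{prop:strong}. If $\eta<d$, it follows from the bound $\vol\{\cN_n\geq R\}\ll R^{-d}$ of Proposition \ref{prop:weak}.

For the converse, choose $j$ with $\eta=z_j+\cdots+z_n$ and apply Proposition \ref{prop:lower}. The integrand of $\bM_\lambda(T,\uz)$ is positive, and on $\Omega_\bm$ it is $\asymp(r\|\bm\|)^{-\eta}$. Summing over $\bm$ gives
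\begin{equation}\label{eq:Mlower}
\bM_\lambda(T,\uz)\gg S_\eta(c_1\rho,\delta_0)\qquad(T\geq T_1).
\end{equation}
There is also a constant $c_3>0$ such that $\cN_n>K$ on $\Omega_\bm$ whenever $r\|\bm\|\leq c_3/K$. Hence, for $K\geq c_3/\delta_0$,
$$
\bM_\lambda(T,\uz)-\bM_\lambda^{(K)}(T,\uz)\gg S_\eta(c_1\rho,c_3/K)\qquad(T\geq T_1).
$$
Thus \eqref{eq:mainlem} gives $\lim_{\delta\to0}\limsup_{r\to0}S_\eta(r,\delta)=0$, which is equivalent to \eqref{eq:tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:dist}, $\bM_\lambda^{(K)}(T,\uz)$ tends as $T\to\infty$ to the partial sum of the series in \eqref{eq:conv} over $\max_jk_j\leq K$.

If $\bxi$ is $\eta$-tame, then \eqref{eq:mainlem} holds both for $\uz$ and for $\re\uz$. The latter shows that the series converges absolutely, and the former then gives \eqref{eq:conv}. Conversely, if the series converges and \eqref{eq:conv} holds, then $\bM_\lambda(T,\uz)-\bM_\lambda^{(K)}(T,\uz)$ tends to the tail of the series. So \eqref{eq:mainlem} holds, and (ii) follows from Lemma \ref{lem:main}.
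\end{proof}

\section{Proof of Theorem \ref{thm:explicit} and Corollary \ref{cor:type}}\label{sec:dioph}

Theorem \ref{thm:explicit}(a) is immediate from Lemma \ref{lem:beta}. Corollary \ref{cor:type} follows from the same lemma and Theorem \ref{thm:main}, since $\zeta(\bxi,Q)\gg Q^{1/\kappa}$ for $\bxi$ of type $\kappa$.

For parts (b) and (c) we analyse the sum \eqref{eq:S} through successive minima, as is customary for Bohr sets (see for instance \cite{CT19}). Let $0<r\leq\delta<\frac14$, and consider the lattice
$$
\Lambda_r=\{(r\bm,\bm\cdot\bxi+k):\ \bm\in\bZ^d,\ k\in\bZ\}\subset\bR^{d+1}.
$$
It has covolume $r^d$. Denote its successive minima by $\ell_1,\ldots,\ell_{d+1}$. Each $\bm$ in \eqref{eq:S} lifts to a vector $\widehat\bm=(r\bm,b)\in\Lambda_r$ with $|b|=|\bm\cdot\bxi|_\bZ$. We have $r\|\bm\|\leq\|\widehat\bm\|\leq2r\|\bm\|\leq2\delta$, and the corresponding term of $S_\eta(r,\delta)$ is $\asymp r^d\|\widehat\bm\|^{-\eta}$.

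For $x\geq\ell_{d+1}$, the lattice $\Lambda_r$ has $\ll x^{d+1}r^{-d}$ vectors of length at most $x$. Hence, for $\eta<d+1$,
\begin{equation}\label{eq:long}
r^d\sum_{\|\widehat\bm\|\geq\ell_{d+1}}\|\widehat\bm\|^{-\eta}\ll\delta^{d+1-\eta}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:explicit}(c)}
Suppose that \eqref{eq:linear} holds along $\bZ^d$. By considering multiples, we see that $\bm\cdot\bxi\notin\bZ$ for all $\bm\neq0$. In view of \eqref{eq:long}, we need only treat the terms with $\|\widehat\bm\|<\ell_{d+1}$, and we may assume that $\ell_1\leq2\delta$.

For $\ell_1\leq x\leq\ell_{d+1}$, (G3) shows that there are $\ll(x/\ell_1)^d$ vectors of length at most $x$. As $\eta>d$, the terms in question contribute $\ll r^d\ell_1^{-\eta}$. Let $(r\bm_1,b_1)$ be a shortest non-zero vector of $\Lambda_r$. Then $\bm_1\neq0$, because $\ell_1<1$. Moreover $\ell_1\geq r\|\bm_1\|$ and $\ell_1\geq|\bm_1\cdot\bxi|_\bZ$, so
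$$
r^d\ell_1^{-\eta}\leq\|\bm_1\|^{-d}\,|\bm_1\cdot\bxi|_\bZ^{-(\eta-d)} .
$$
Since $0<|\bm_1\cdot\bxi|_\bZ\leq2\delta$, we have $\|\bm_1\|\to\infty$ as $\delta\to0$, uniformly in $r$. The right-hand side therefore tends to zero by \eqref{eq:linear}, and $\bxi$ is $\eta$-tame.

Now suppose that, for some constant $A>0$, infinitely many primitive $\bm$ satisfy $|\bm\cdot\bxi|_\bZ\leq\delta_\bm:=A\|\bm\|^{-d/(\eta-d)}$. Then $\beta(\delta_\bm)\geq\|\bm\|^{-d}=(\delta_\bm/A)^{\eta-d}$. By Lemma \ref{lem:beta}, $\bxi$ is not $\eta$-tame. \qed

\subsection{Proof of Theorem \ref{thm:explicit}(b)}
The function $\psi$ enters through the following count.

\begin{lem}\label{lem:prim}
Let $\bp\in\bZ^d$ and $q\in\bN$ with $\gcd(p_1,\ldots,p_d,q)=1$. There is a constant $C_2\geq2$, depending only on $d$, such that for $X\geq C_2q^4$
$$
A(X):=\#\{\bm\in\Zp:\ \|\bm\|\leq X,\ q\mid\bm\cdot\bp\}\asymp\frac{X^d}{\psi(q)}.
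$$
Consequently, if $\|\bxi-\bp/q\|\leq r$ and $\delta/r\geq C_2q^4$, then
\begin{equation}\label{eq:Slower}
S_d(r,\delta)\gg\frac1{\psi(q)}\log\frac{\delta}{C_2q^4r}.
\end{equation}
\end{lem}

\begin{proof}
Let $V$ be the volume of the unit ball in $\bR^d$. For $k\in\bN$, the vectors $\bm$ with $q\mid k\bm\cdot\bp$ form a subgroup of $\bZ^d$ of index $q/\gcd(k,q)$ that contains $q\bZ^d$. For $Y\geq1$ it has $VY^d\gcd(k,q)/q+O(qY^{d-1})$ non-zero elements of length at most $Y$. This is trivial for $Y\leq q$, and for $Y>q$ it follows by counting cubes of side $q$. M\"obius inversion over $k\leq X$ gives
$$
A(X)=\frac{VX^d}{q}\sum_{k=1}^\infty\frac{\mu(k)\gcd(k,q)}{k^d}+O(qX^{d-1}\log X).
$$
The series equals $\prod_{l\mid q}(1-l^{1-d})\prod_{l\nmid q}(1-l^{-d})$, where $l$ runs over primes, and this is $\asymp q/\psi(q)$. Since $\psi(q)\leq q^2$, the main term dominates for $X\geq C_2q^4$ if $C_2$ is large.

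If $\|\bxi-\bp/q\|\leq r$ and $q\mid\bm\cdot\bp$, then $|\bm\cdot\bxi|_\bZ\leq r\|\bm\|$. Partial summation therefore gives $S_d(r,\delta)\geq d\int_1^{\delta/r}A(X)X^{-d-1}\,dX$, and \eqref{eq:Slower} follows.
\end{proof}

\emph{Necessity.} If (D1) fails, then $\beta(\delta)\gg1$, and $\bxi$ is not $d$-tame by Lemma \ref{lem:beta}.

Suppose that (D1) holds, so that $\bxi\notin\bQ^d$, and that (D2) fails. Then there is $\epsilon>0$ such that $|q\bxi-\bp|\leq e^{-\epsilon\psi(q)}$ has solutions with arbitrarily large $q$. Dividing $(\bp,q)$ by its greatest common divisor preserves this inequality, because $\psi(q')\leq\psi(q)$ for $q'\mid q$. As $\bxi$ is irrational, the reduced denominators are still unbounded. Fix $\delta$, and apply \eqref{eq:Slower} to these reduced pairs with $r=\sqrt d\,e^{-\epsilon\psi(q)}$. Since $\psi(q)\geq q$, we get $\sup_rS_d(r,\delta)\gg\epsilon$ with a constant independent of $\delta$. So $\bxi$ is not $d$-tame.

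\emph{Sufficiency.} Assume (D1) and (D2). We split $S_d(r,\delta)$ into three parts and show that each tends to zero as $\delta\to0$, uniformly in $r\leq\delta$. For the terms with $\|\widehat\bm\|\geq\ell_{d+1}$ this follows from \eqref{eq:long}.

The vectors $\widehat\bm$ with $\|\widehat\bm\|<\ell_d$ span a space of dimension at most $d-1$. So the corresponding $\bm$ lie in one hyperplane of $\bR^d$, which contains $\ll X^{d-1}$ integer points of length at most $X$ for any $X\geq1$. These terms thus contribute $\ll1/X(\delta)$, where $X(\delta)$ is the least length of a primitive $\bm$ with $|\bm\cdot\bxi|_\bZ\leq\delta$. By (D1), $X(\delta)\to\infty$ as $\delta\to0$.

It remains to treat the terms with $\ell_d\leq\|\widehat\bm\|<\ell_{d+1}$. These $\widehat\bm$ lie in the primitive sublattice $\Lambda'\subset\Lambda_r$ of rank $d$ that contains vectors realising the first $d$ minima. It is cut out by an equation $\bm\cdot\bp+kq=0$, where $(\bp,q)\in\bZ^{d+1}$ is primitive and $q\geq0$. The corresponding primitive vector of $\Lambda_r^*$ is $\bh=(r^{-1}(\bp-q\bxi),q)$, so $\det\Lambda'=r^d\|\bh\|$. For $x\geq\ell_d$, the lattice $\Lambda'$ has $\ll x^d/(r^d\|\bh\|)$ vectors of length at most $x$. Therefore each dyadic range $X/2<\|\bm\|\leq X$ contributes $\ll1/\|\bh\|$, and there are $O(\log(1/r))$ such ranges.

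If $\|\bh\|\geq r^{-1/2}$, the total is $\ll r^{1/2}\log(1/r)$, which tends to zero. Otherwise $\|q\bxi-\bp\|<r^{1/2}$. Then $q\geq1$ and $\log(1/r)\leq2\log(1/|q\bxi|_\bZ)$. Also $q\to\infty$ as $r\to0$, because $\bxi$ is irrational. For the ranges with $X<C_2q^4$ we use $\|\bh\|\geq q$. For the others we use Lemma \ref{lem:prim}, which applies because $q\mid\bm\cdot\bp$. The total is
$$
\ll\frac{\log(2q)}q+\frac{\log(1/|q\bxi|_\bZ)}{\psi(q)},
$$
and this tends to zero by (D2). \qed

\section{Proof of Theorem \ref{thm:pair}}\label{sec:pair}

Let $d=2$, $c=0$ and $n=1$, and let $\lambda$ be the uniform probability measure on $\bS^1$. By Theorem \ref{thm:explicit}(b), we must show that the pair correlation is Poissonian if and only if $\bxi$ is $2$-tame.

Put $N=N(T)=\#\cP_{0,T}\sim\pi T^2$ and $\sigma_T=\sigma N/(\pi T^2)$, so that $\sigma_T\to\sigma$. The arc $\mathfrak D_{0,T}(\sigma,\bups)$ has $\lambda$-measure $\sigma_T/N$, and hence $\int\cN_1\,d\lambda=\sigma_T$. Similarly,
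$$
\int\cN_1(\cN_1-1)\,d\lambda=\frac1N\sum_{\substack{i,j\leq N\\i\neq j}}\max\Big\{0,\ \sigma_T-\frac N{2\pi}\mathbf d(\bups_i,\bups_j)\Big\}=\int_0^{\sigma_T}R_N^2(s)\,ds .
$$
Therefore
\begin{equation}\label{eq:identity}
\bM_\lambda(T,2)=\int_0^{\sigma_T}R_{N(T)}^2(s)\,ds+3\sigma_T+1 .
\end{equation}
For $\bxi\notin\bQ^2$, the right-hand side of \eqref{eq:conv} with $z=2$ equals $\sigma^2+3\sigma+1$, by \eqref{eq:second}.

Suppose that $R_N^2(s)\to2s$ for all $s>0$. Since $R_N^2$ is non-decreasing in $s$, bounded convergence in \eqref{eq:identity} gives $\bM_\lambda(T,2)\to\sigma^2+3\sigma+1$. This excludes $\bxi\in\bQ^2$, for which \eqref{eq:Mlower} and \eqref{eq:Slower} give $\bM_\lambda(T,2)\to\infty$. So \eqref{eq:conv} holds with a finite limit, and $\bxi$ is $2$-tame by Theorem \ref{thm:main}(ii).

Conversely, let $\bxi$ be $2$-tame. Then $\bxi\notin\bQ^2$ by (D1). Theorem \ref{thm:main}(i) and \eqref{eq:identity} give $\int_0^{\sigma_T}R_{N(T)}^2(s)\,ds\to\sigma^2$ for every $\sigma>0$. Taking difference quotients in $\sigma$ and using monotonicity, we obtain $R_{N(T)}^2(s)\to2s$ for every $s>0$. Finally, any large $N$ lies between $N'=N(T-1)$ and $N''=N(T)$ for some $T$. We have $N'/N''\to1$ and
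$$
\frac{N'}NR_{N'}^2\Big(\frac{N'}Ns\Big)\leq R_N^2(s)\leq\frac{N''}NR_{N''}^2\Big(\frac{N''}Ns\Big).
$$
Hence $R_N^2(s)\to2s$ along all integers $N$. \qed

\appendix

\section{Counterexamples}\label{sec:counter}

Together with Theorem \ref{thm:main}(ii), the next result shows that the exponent $d+d/\kappa$ in Corollary \ref{cor:type} cannot be increased for any $\kappa>d$. For $\kappa=d$ this is already clear, since no vector is $(d+1)$-tame.

\begin{thm}\label{thm:dim}
Let $d<\eta<d+1$ and $\kappa_0=d/(\eta-d)$. The set of $\bxi\in\bR^d$ that are not $\eta$-tame has Hausdorff dimension
$$
d-1+\frac{(d+1)(\eta-d)}\eta .
$$
It contains vectors that are of type $\kappa$ for every $\kappa>\kappa_0$.
\end{thm}

\begin{proof}
Put $\tau=(d+1)/(\kappa_0+1)=(d+1)(\eta-d)/\eta\in(0,1)$. For $\kappa>d$, let $\cW(\kappa)$ be the set of $\bxi$ such that $|\bm\cdot\bxi|_\bZ\leq|\bm|^{-\kappa}$ for infinitely many non-zero $\bm\in\bZ^d$. Every vector outside $\cW(\kappa)$ is of type $\kappa$. For fixed $\bm$, the solutions $\bxi$ in a unit cube can be covered by $\ll|\bm|^{1+(\kappa+1)(d-1)}$ balls of radius $|\bm|^{-\kappa-1}$. Summing over $\bm$ gives the classical bound
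\begin{equation}\label{eq:dimupper}
\dim\cW(\kappa)\leq d-1+\frac{d+1}{\kappa+1}.
\end{equation}
By Theorem \ref{thm:explicit}(c), a vector that is not $\eta$-tame lies in $\cW(\kappa)$ for all $d<\kappa<\kappa_0$. So the dimension is at most $d-1+\tau$.

For the lower bound, let $\mathcal Q$ be the set of $\bm=(\bm',m_d)\in\Zp$ with $m_d=|\bm|$. Let $\cW'$ be the set of $\bxi$ such that $|\bm\cdot\bxi|_\bZ\leq|\bm|^{-\kappa_0}$ for infinitely many $\bm\in\mathcal Q$. No element of $\cW'$ is $\eta$-tame, by Theorem \ref{thm:explicit}(c).

Distinct elements of $\mathcal Q$ are not parallel. Hence the events $|\bm\cdot\bxi|_\bZ\leq|\bm|^{-d}$, $\bm\in\mathcal Q$, are pairwise independent on $\bR^d/\bZ^d$ (compare \cite[Chapter 1]{Sp79}). The sum of their measures diverges, so almost every $\bxi$ belongs to infinitely many of them. By Fubini's theorem, for almost every $\bxi'\in\bR^{d-1}$, almost every real number lies in infinitely many of the intervals with radius $|\bm|^{-d-1}$ and centre
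$$
\frac{k-\bm'\cdot\bxi'}{m_d}\in[-|\bm|,|\bm|],\qquad\bm\in\mathcal Q,\ k\in\bZ .
$$

We now use the mass transference principle of Beresnevich and Velani \cite[Theorem 2]{BV06} in the following form. If $r_i\to0$, $0<\tau<1$ and $\limsup_iB(x_i,r_i^\tau)$ has full Lebesgue measure in $\bR$, then $\limsup_iB(x_i,r_i)$ has infinite $\tau$-dimensional Hausdorff measure. We take $r_i=|\bm|^{-\kappa_0-1}$, so that $r_i^\tau=|\bm|^{-d-1}$. It follows that, for almost every $\bxi'$, the slice $\cW'\cap(\{\bxi'\}\times\bR)$ has infinite $\tau$-dimensional measure.

The upper integral of the $\tau$-dimensional measures of the slices of a set is at most a constant times its $(d-1+\tau)$-dimensional measure \cite[Theorem 7.7]{Ma95}. Hence $\cW'$ has infinite $(d-1+\tau)$-dimensional measure. This gives the lower bound for the dimension. By \eqref{eq:dimupper}, it also shows that $\cW'$ is not contained in $\bigcup_{i\geq1}\cW(\kappa_0+1/i)$, which is the last claim.
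\end{proof}

We end with an example showing that the restriction to primitive vectors in \eqref{eq:S} matters. Let $\bxi=(\frac12,\bxi')$, where $\bxi'\in\bR^{d-1}$ is badly approximable, that is, $|\bm'\cdot\bxi'|_\bZ\gg|\bm'|^{1-d}$ for all non-zero $\bm'\in\bZ^{d-1}$. This $\bxi$ is not of any finite type. However, if $\bm=(m_1,\bm')$ is primitive and $|\bm\cdot\bxi|_\bZ\leq\delta<\frac14$, then $\bm'\neq0$ and $|2\bm'\cdot\bxi'|_\bZ\leq2\delta$. Such vectors $\bm'$ are at distance $\gg\delta^{-1/(d-1)}$ from each other and from $0$, so $\ll\delta X^{d-1}$ of them have length at most $X$. Therefore $\beta(\delta)\ll\delta$, and all moments of order less than $d+1$ converge. For $d=2$, examples of this kind were found in \cite{EMV15}.

\begin{thebibliography}{99}

\bibitem{BV06} V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

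\bibitem{BZ06} F.~P. Boca and A.~Zaharescu, \emph{On the correlations of directions in the Euclidean plane}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1797--1825.

\bibitem{C59} J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem{CT19} S.~Chow and N.~Technau, \emph{Higher-rank Bohr sets and multiplicative diophantine approximation}, Compos. Math. \textbf{155} (2019), 2214--2233.

\bibitem{EMV15} D.~El-Baz, J.~Marklof and I.~Vinogradov, \emph{The distribution of directions in an affine lattice: two-point correlations and mixed moments}, Int. Math. Res. Not. IMRN (2015), no.~5, 1371--1400.

\bibitem{EMM98} A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

\bibitem{KM24} W.~Kim and J.~Marklof, \emph{Poissonian pair correlation for directions in multi-dimensional affine lattices and escape of mass estimates for embedded horospheres}, Ergodic Theory Dynam. Systems, published online 2024; arXiv:2302.13308.

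\bibitem{MS10} J.~Marklof and A.~Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. (2) \textbf{172} (2010), 1949--2033.

\bibitem{Ma95} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{S68} W.~M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

\bibitem{S70} W.~M. Schmidt, \emph{Simultaneous approximation to algebraic numbers by rationals}, Acta Math. \textbf{125} (1970), 189--201.

\bibitem{Sp79} V.~G. Sprind\v zuk, \emph{Metric theory of Diophantine approximations}, Winston, Washington, D.C., 1979.

\end{thebibliography}

\end{document}
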